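\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem*{PROB}{Problem}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\nacc}{nacc}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\p}{P}

\newcommand\s{\subseteq}
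\newcommand\br{\blacktriangleright}
\newcommand\rest{\mathbin\upharpoonright}
\newcommand\sqE{{}^{E}{\sqsubseteq}}
\newcommand\zfc{\textsf{\textup{ZFC}}}
\newcommand\gch{\textsf{\textup{GCH}}}

\title[Vanishing levels and perfect ordered spaces]{Vanishing levels and the embedding problem for perfect ordered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Perfect GO-space, linearly ordered extension, vanishing levels, higher Souslin tree, proxy principle, L\'evy collapse}
\subjclass[2020]{Primary 54F05, 03E35. Secondary 03E05, 03E55, 54A35}

\begin{document}
\begin{abstract}
Bennett and Lutzer asked whether every perfect generalized ordered space is a subspace of a perfect linearly ordered topological space.
We show that, granted the consistency of a supercompact cardinal, this cannot be decided in $\zfc$, nor in $\zfc+\gch+\diamondsuit$.

If $\square_\lambda$ and $2^\lambda=\lambda^+$ hold for some uncountable $\lambda$, then there is a counterexample.
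Its points are the nodes of a $\lambda^+$-Souslin tree that lie on a stationary set of vanishing levels.
Consequently, an affirmative answer requires an inner model with a measurable cardinal.
In the other direction, once a supercompact cardinal is L\'evy-collapsed to $\aleph_2$, every perfect generalized ordered space
embeds into a perfect linearly ordered space, and the embedding can be taken to preserve the order.
\end{abstract}
\maketitle

\section{Introduction}

All spaces in this paper are Hausdorff. Recall the following three notions:
\begin{enumerate}
\item A \emph{linearly ordered topological space} (LOTS) is a linearly ordered set with its open-interval topology;
\item A \emph{generalized ordered space} (GO-space) is a linearly ordered set with a topology that refines the open-interval topology and has a base of convex sets;
\item A space is \emph{perfect} iff each of its open subsets is an $F_\sigma$-set.
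\end{enumerate}

Up to homeomorphism, the GO-spaces are exactly the subspaces of LOTS, and it is natural to try to choose the ambient LOTS so that it shares a given property of the subspace.
Lutzer \cite{Lut71} showed that this can be done for metrizability and for paracompactness.
The case of perfectness appears in both volumes of \emph{Open Problems in Topology} \cite{BL90,BL07}.

\begin{PROB}[Bennett and Lutzer]
Is every perfect GO-space homeomorphic to a subspace of a perfect LOTS?
\end{PROB}

One may also ask for more, namely for a perfect \emph{linearly ordered extension} of a GO-space $X$.
This is a perfect LOTS that contains $X$ as a subspace and whose order extends that of $X$.

Embeddings subject to additional requirements were studied in \cite{BHM96,SMG95}.
In particular, Shi, Miwa and Gao \cite{SMG95} found a perfect GO-space that has no \emph{dense} embedding into a perfect LOTS.
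The results on the problem itself have been affirmative.
The same authors \cite{SMG96} dealt with spaces whose open-interval topology is locally perfect,
and Shi \cite{Shi97,Shi99} proved that a perfect GO-space with a $\sigma$-closed-discrete dense subset has a perfect linearly ordered extension.
So a counterexample has to be a generalized Souslin line, in the sense of Qiao and Tall \cite{QT03}.
As far as we know, no counterexample to either form of the problem has been obtained under any hypothesis.
Our first result provides one.

\begin{mainthm}\label{thma}
Suppose that $\square_\lambda$ and $2^\lambda=\lambda^+$ hold for an uncountable cardinal $\lambda$.
Then there is a perfect GO-space of size $\lambda^+$ that is not homeomorphic to a subspace of any perfect LOTS.
\end{mainthm}

In particular, in $\mathsf L$ there is a counterexample of size $\aleph_2$.
As any single $\lambda$ will do, the hypothesis of Theorem~\ref{thma} is hard to avoid:

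\begin{mainthm}\label{thmb}
If every perfect GO-space is homeomorphic to a subspace of a perfect LOTS, then there is an inner model with a measurable cardinal.
\end{mainthm}

The proof of Theorem~\ref{thma} is related to work of Rinot, Yadai and You \cite{RYY}.
They measure a tree $T$ by its \emph{vanishing} branches, those that have no upper bound.
They let $V(T)$ be the set of limit ordinals $\delta$ such that each node below level $\delta$ lies on a vanishing $\delta$-branch,
and they construct higher Souslin trees for which $V(T)$ covers a prescribed nonreflecting stationary set.

Our space consists of the nodes of a $\kappa$-Souslin tree $T$ whose heights belong to a set $E$, with the Sorgenfrey topology of the Kleene--Brouwer order.
Two demands must be met together.
First, $E$ should be stationary, for then the topology determines the order on some open set, and this is what rules out arbitrary embeddings.
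Second, the space should be perfect. It turns out that this entails $E\s V(T)$,
and that it follows from a localized form of vanishing, which we obtain from the proxy principle of Brodsky and Rinot \cite{BR17}.\footnote{Generalized Souslin lines that are not ccc were constructed earlier, for other purposes, by Todor\v{c}evi\'c \cite{Tod81} and by Qiao \cite{Qia01}.}

It is reasonable to ask whether an ordinary Souslin line would suffice for a counterexample.
It would not, since the model of the next theorem satisfies $\diamondsuit$.

\begin{mainthm}\label{thmc}
If $\kappa$ is supercompact, then $\col(\omega_1,{<}\kappa)$ forces that every perfect GO-space has a perfect linearly ordered extension.
\end{mainthm}

Theorems \ref{thma} and \ref{thmc} together settle both forms of the problem.
Because Souslin lines are present in the model of Theorem~\ref{thmc}, Shi's theorem is not enough there, and we need the following extension of it, which is proved in $\zfc$.

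\begin{mainthm}\label{thmd}
Suppose that $X$ is a perfect GO-space in which every nonempty open set has a nonempty open subset that either is ccc or has a $\sigma$-disjoint $\pi$-base.
Then $X$ has a perfect linearly ordered extension.
\end{mainthm}

\subsection{Organization of this paper}
In Section~\ref{sec2}, we associate a GO-space with a tree and a set of levels, and relate the perfectness of the space to the vanishing branches of the tree.

In Section~\ref{sec3}, we prove that the space associated with a Souslin tree and a stationary set of levels embeds into no perfect LOTS.

In Section~\ref{sec4}, we construct a Souslin tree for which this space is perfect. Theorems \ref{thma} and \ref{thmb} are derived there.

In Section~\ref{sec5}, we prove Theorem~\ref{thmd}, and in Section~\ref{sec6} we use it to prove Theorem~\ref{thmc}.
These two sections use nothing from Sections \ref{sec3} and \ref{sec4}, except for the closing corollary.

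\subsection{Notation and conventions}
The letter $\kappa$ stands for a regular cardinal $\ge\aleph_2$, and $E^\kappa_\omega:=\{\alpha<\kappa\mid\cf(\alpha)=\omega\}$.
For a set of ordinals $C$, we put $\acc(C):=\{\alpha\in C\mid \sup(C\cap\alpha)=\alpha>0\}$ and $\nacc(C):=C\setminus\acc(C)$.
For a set $T$ of sequences, $T_\alpha$ is the set of its members with domain $\alpha$, and $T\rest A:=\{t\in T\mid\dom(t)\in A\}$.

A family of sets is \emph{disjoint} iff its members are pairwise disjoint, and \emph{$\sigma$-disjoint} iff it is a countable union of disjoint families.
A \emph{$\pi$-base} is a family of nonempty open sets such that every nonempty open set includes one of them.
A subset of a space is \emph{$\sigma$-closed-discrete} iff it is a countable union of closed discrete sets.
We shall use the standard fact that a perfect GO-space is first countable.
In forcing, $q\le p$ means that $q$ is stronger than $p$.

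\section{The basic theory of lines over trees}\label{sec2}

\begin{defn} A \emph{broad $\kappa$-tree} is a set $T\s{}^{<\kappa}\omega_1$, ordered by inclusion, such that:
\begin{itemize}
\item $T$ is closed under initial segments, and $0<|T_\alpha|<\kappa$ for all $\alpha<\kappa$;
\item every node of $T$ has an extension in each higher level;
\item $t{}^\smallfrown\langle i\rangle\in T$ for all $t\in T$ and $i<\omega_1$.
\end{itemize}
It is \emph{Souslin} iff it has no antichain of size $\kappa$.\footnote{By the third requirement, it then has no chain of size $\kappa$ either.}
\end{defn}

\begin{defn}[\cite{RYY}] For $\delta\in\acc(\kappa)$, a \emph{$\delta$-branch} of $T$ is a function $b:\delta\rightarrow\omega_1$ all of whose proper initial segments are in $T$.
It is \emph{vanishing} iff $b\notin T$.
The set $V(T)$ consists of those $\delta\in\acc(\kappa)$ such that every node of $T\rest\delta$ is extended by a vanishing $\delta$-branch.
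\end{defn}

For the rest of this section, $T$ is a broad $\kappa$-tree and $E$ is a cofinal subset of $E^\kappa_\omega$.
The \emph{Kleene--Brouwer order} is the linear order on $T$ in which $s\lhd t$ iff either $t\subsetneq s$,
or $s$ and $t$ are incomparable and $s(\gamma)<t(\gamma)$ for the least $\gamma$ at which they differ.

\begin{defn} $X(T,E)$ is the set $T\rest E$, ordered by $\lhd$, with the topology generated by the half-open intervals $[x,y)$.
\end{defn}

Write $X:=X(T,E)$. For $t\in T$, $x\in X$ and $\gamma<\dom(x)$, let:
\begin{itemize}
\item $K(t):=\{y\in X\mid t\subsetneq y\}$, the \emph{cone} of $t$;
\item $N(x,\gamma):=\{y\in X\mid x\rest\gamma\s y\text{ and }x\unlhd y\}$;
\item $x^\gamma:=(x\rest\gamma){}^\smallfrown\langle x(\gamma)+1\rangle$.
\end{itemize}

\begin{lemma}\label{basic} $X$ is a first countable GO-space of size $\kappa$. In addition:
\begin{enumerate}
\item For $x\in X$, the sets $N(x,\gamma)$ form a decreasing neighborhood base at $x$, and $K(x^\gamma)\s N(x,\gamma)\setminus\{x\}$;
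\item The cones are convex open sets of size $\kappa$, and they form a $\pi$-base. Two cones meet iff their nodes are comparable;
\item For $x\in X$, $K(x)$ is a final segment of $\{y\in X\mid y\lhd x\}$, of cofinality $\omega_1$;
\item If $T$ is Souslin, then every disjoint family of open subsets of $X$ has size less than $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof} The nodes extending a given node $t$ form a $\lhd$-convex subset of $T$ whose largest element is $t$.
Hence $K(t)$ and $N(x,\gamma)$ are convex in $X$. Each cone has size $\kappa$, since $E$ is cofinal and every node extends to all higher levels.
The inclusion in Clause~(1) is clear. It shows that $X$ has no largest element, so that $X$ is a GO-space.

(1) $N(x,\gamma)$ includes $[x,y)$ for any $y\in K(x^\gamma)$. Conversely, let $x\lhd y$.
If $y\subsetneq x$, put $\gamma:=\dom(y)+1$; otherwise, let $\gamma$ be the successor of the first point of difference.
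Then $\gamma<\dom(x)$ and $N(x,\gamma)\s[x,y)$. As $\cf(\dom(x))=\omega$, the space is first countable.

(2) If $x\in K(t)$, then $N(x,\dom(t)+1)\s K(t)$. The rest follows from Clause~(1).

(3) $K(x)\cup\{x\}$ is convex with largest element $x$, and $K(x)$ is the union of the $\lhd$-increasing sequence of nonempty sets $\langle K(x{}^\smallfrown\langle i\rangle)\mid i<\omega_1\rangle$.

(4) By Clause~(2).
\end{proof}

We next isolate a consequence of perfectness, to be used here and again in Section~\ref{sec6}.

\begin{defn} A \emph{neighborhood system} for a first countable space $Z$ is a map $U$ such that, for each $z\in Z$,
$\langle U(z,k)\mid k<\omega\rangle$ is a decreasing base of open neighborhoods of $z$.
A family $\mathcal A$ of subsets of $Z$ is \emph{$\sigma$-bounded} (with respect to $U$) iff there are functions $f_n:Z\rightarrow\omega$, for $n<\omega$, such that
$$\forall A\in\mathcal A\ \exists n<\omega\ \forall z\in Z\ \big[A\nsubseteq U(z,f_n(z))\big].$$
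\end{defn}

\begin{lemma}\label{bounded} Suppose that $Z$ is a perfect space with a neighborhood system $U$.
Then every disjoint family $\mathcal A$ of infinite open subsets of $Z$ is $\sigma$-bounded.
\end{lemma}
\begin{proof} Write $\bigcup\mathcal A$ as an increasing union of closed sets $F_n$, and pick a two-element set $e_A\s A$ for each $A\in\mathcal A$.
Let $Z_n:=\bigcup\{e_A\mid A\in\mathcal A,\ e_A\s F_n\}$.
Each $z\in Z$ has a neighborhood that meets $Z_n$ in a finite set, namely $Z\setminus F_n$ or a member of $\mathcal A$.
So we may choose $f_n(z)$ with $U(z,f_n(z))\cap Z_n\s\{z\}$.
If $e_A\s F_n$, then $A\nsubseteq U(z,f_n(z))$ for all $z$.
\end{proof}

\begin{prop}\label{necessary} If $X(T,E)$ is perfect, then $E\s V(T)$.
\end{prop}
\begin{proof} Fix a neighborhood system $U$, an ordinal $\delta\in E$ with a cofinal sequence $\langle\delta_n\mid n<\omega\rangle$, and a node $s_0\in T\rest\delta$.
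By Lemma~\ref{bounded}, there are functions $f_n$ witnessing that $\{K(t)\mid t\in T_\delta\}$ is $\sigma$-bounded.
Given $s_n\in T\rest\delta$, pick $x_n\in T_\delta$ extending it.
Then pick $\gamma<\delta$ above $\delta_n$ and $\dom(s_n)$ such that $N(x_n,\gamma)\s U(x_n,f_n(x_n))$, and let $s_{n+1}:=(x_n)^\gamma$.
Now $b:=\bigcup_{n<\omega}s_n$ is a $\delta$-branch extending $s_0$.
If $b$ were in $T$, then $K(b)\s K(s_{n+1})\s U(x_n,f_n(x_n))$ for every $n$, contrary to the choice of the $f_n$.
\end{proof}

To go in the opposite direction, we specify which branches have to vanish.

\begin{defn} A set $Y\s T$ \emph{approaches} a $\delta$-branch $b$ iff for every $\gamma<\delta$, some node of $Y$ extends $b\rest\gamma$ without extending $b$.
\begin{itemize}
\item $Y$ is \emph{$E$-sparse} iff for every $\delta\in E$, all $\delta$-branches approached by $Y$ are vanishing;
\item $T$ is \emph{$E$-evanescent} iff for every $\alpha<\kappa$, $T\rest\alpha$ is a countable union of $E$-sparse sets.
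\end{itemize}
\end{defn}

\begin{remark}\label{guards} Say that $\gamma<\dom(x)$ \emph{guards} $x$ from $Y$ iff every $y\in Y$ that extends $x\rest\gamma$ extends $x$.
Then $Y$ is $E$-sparse iff every $x\in T\rest E$ is guarded from $Y$ by some $\gamma$, in which case all larger ordinals below $\dom(x)$ guard it as well.
So singletons are $E$-sparse, and the $E$-sparse sets are closed under subsets and finite unions.
\end{remark}

\begin{thm}\label{perfect} If $T$ is Souslin and $E$-evanescent, then $X(T,E)$ is perfect.
\end{thm}
\begin{proof} Let $O\s X$ be open, and let $A$ be the set of $\s$-minimal nodes $t$ with $K(t)\s O$.
This is an antichain, so $A\s T\rest\alpha$ for some $\alpha<\kappa$. Put $R:=O\setminus\bigcup_{t\in A}K(t)$.

\begin{claim} $R\s T\rest(\alpha+1)$.
\end{claim}
\begin{proof} Let $x\in R$. For every large enough $\gamma<\dom(x)$ we have $K(x^\gamma)\s O$, so that $x^\gamma$ extends some $t\in A$.
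As $x\notin K(t)$, the node $t$ is not an initial segment of $x\rest\gamma$. Hence $t=x^\gamma$, and $\gamma<\alpha$.
\end{proof}

As $T\rest(\alpha+1)$ is a countable union of $E$-sparse sets, it remains to prove the following.

\begin{claim} If $Y$ is $E$-sparse, then $O_Y:=(R\cap Y)\cup\bigcup_{t\in A\cap Y}K(t)$ is closed.
\end{claim}
\begin{proof} Let $x\in X\setminus O_Y$, and let $\gamma$ guard $x$ from $Y$. Suppose that $y\in N(x,\gamma)\cap O_Y$.

$\br$ If $y\in R\cap Y$, then $x\s y$ and $x\unlhd y$. So $x=y\in O_Y$, which is absurd.

$\br$ If $y\in K(t)$ with $t\in A\cap Y$, then $t$ is comparable with $x\rest\gamma$.
As $x\notin K(t)$, it must be that $t$ extends $x\rest\gamma$. Hence $x\s t\subsetneq y$, and so $y\lhd x$, contradicting $y\in N(x,\gamma)$.
\end{proof}
Thus $O$ is an $F_\sigma$-set.
\end{proof}

\section{Recovering the order from the topology}\label{sec3}

The goal of this section is the following theorem.

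\begin{thm}\label{noembed} Suppose that $T$ is a broad $\kappa$-Souslin tree and $E\s E^\kappa_\omega$ is stationary.
Then $X(T,E)$ is not homeomorphic to a subspace of a perfect LOTS.
\end{thm}

An embedding is not required to respect $\lhd$. We first show that, on some cone, it has no choice.

\begin{lemma}\label{rigid} Let $T$ and $E$ be as in Theorem~\ref{noembed}, and suppose that $X:=X(T,E)$ is a topological subspace of a LOTS $(L,\prec)$.
Then there is a cone on which $\prec$ coincides with $\lhd$ or with its reverse.
\end{lemma}
\begin{proof} Call a triple $(y,x,z)$ of points of $X$ \emph{folded} iff $y\lhd x\lhd z$, and yet $y$ lies $\prec$-between $x$ and $z$.

\begin{claim} Some cone contains no folded triple.
\end{claim}
\begin{proof} Suppose not. For $\gamma<\kappa$, let $D_\gamma$ be the set of all $s\in T$ with $\dom(s)\ge\gamma$ for which there are $y,z\in K(s\rest\gamma)$ such that $(y,x,z)$ is folded for every $x\in K(s)$.
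Evidently, $D_\gamma$ is closed upwards.

We check that every $r\in T$ with $\dom(r)\ge\gamma$ has an extension in $D_\gamma$.
Pick $y,z\in K(r)$ for which $O:=\{x\in X\mid (y,x,z)\text{ is folded}\}$ is nonempty.
This set is the intersection of the $\lhd$-interval $(y,z)$ with an open $\prec$-ray, so it is open in $X$.
By convexity, $O\s K(r)$. So there is $s\supseteq r$ with $K(s)\s O$, and then $s\in D_\gamma$.

It follows that the minimal elements of $D_\gamma$ form a maximal antichain. As $T$ is Souslin, there is $g(\gamma)<\kappa$ with $T_{g(\gamma)}\s D_\gamma$.
As $E$ is stationary, we may fix $\delta\in E$ closed under $g$. Pick $x\in T_\delta$.
Find a convex neighborhood $I$ of $x$ in $L$ with $I\cap X\s N(x,0)$, and then find $\gamma<\delta$ with $N(x,\gamma)\s I$.
Since $x\rest g(\gamma)\in D_\gamma$, there are $y,z\in K(x\rest\gamma)$ such that $(y,x,z)$ is folded.
Then $z\in N(x,\gamma)\s I$, so that $y\in I$ by convexity. Hence $y\in N(x,0)$, contradicting $y\lhd x$.
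\end{proof}

Let $K(r)$ be such a cone. For each $y\in K(r)$, the points of $K(r)$ that are $\lhd$-above $y$ all lie on the same $\prec$-side of $y$.
Let $P$ be the set of $y\in K(r)$ for which they lie $\prec$-above $y$, and let $Q:=K(r)\setminus P$.
On $P$ the two orders agree, and on $Q$ they are opposite.
Moreover, $p\prec q$ for all $p\in P$ and $q\in Q$, whether $p\lhd q$ or $q\lhd p$.

If $P$ has two points $p\prec p'$, then $\{y\in K(r)\mid y\prec p'\}$ is a nonempty open subset of $P$.
Otherwise, $Q$ is nonempty and open. In either case, one of $P$ and $Q$ includes a cone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{noembed}] Suppose that $X:=X(T,E)$ is a subspace of a perfect LOTS $(L,\prec)$.
By Lemma~\ref{rigid}, after possibly reversing $L$, we may fix a cone $K$ on which $\prec$ and $\lhd$ coincide.
For $x\in K$, write $K_x:=\{y\in K\mid y\lhd x\}$. As $K(x)\s K$, Lemma~\ref{basic}(3) shows that $K_x$ has cofinality $\omega_1$. Let
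$$J_x:=\{a\in L\mid a\prec x,\text{ and }y\prec a\text{ for all }y\in K_x\}.$$

\begin{claim} For each $x\in K$, $J_x$ is a nonempty open subset of $L$ that is disjoint from $K$.
\end{claim}
\begin{proof} Since $N(x,0)$ is a neighborhood of $x$ in $X$ that misses $K_x$, there is $a\prec x$ such that the $\prec$-interval $(a,x)$ misses $K_x$.
As $K_x$ has no largest element, $a\in J_x$.

If $J_x$ had a least element $a$, then $K_x$ would be cofinal among the $\prec$-predecessors of $a$.
Any countably many neighborhoods of $a$ would then have a final segment of $K_x$ in common, so that $\{a\}$ would not be a $G_\delta$-set.
Thus $J_x$ has no least element, and so it is the union of the $\prec$-intervals $(a,x)$ for $a\in J_x$.
Finally, a point of $K$ that is $\prec$-below $x$ belongs to $K_x$, and hence not to $J_x$.
\end{proof}

Write the open set $\bigcup_{x\in K}J_x$ as a union of closed subsets $F_n$ of $L$, for $n<\omega$.
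As $|K|=\kappa$, there is an $n$ for which $Z:=\{x\in K\mid J_x\cap F_n\neq\emptyset\}$ has size $\kappa$.

Let $y\in Z$. Since $y\notin F_n$, it has a convex neighborhood $I$ in $L$ that misses $F_n$.
Pick $y'\rhd y$ in $X$ such that the $\lhd$-interval $[y,y')$ is included in $I\cap K$.
If $x\neq y$ belongs to this interval, then $J_x$ lies $\prec$-between $y$ and $x$, so that $J_x\s I$ and $x\notin Z$.
Therefore $[y,y')\cap Z=\{y\}$.
It follows that the intervals $[y,y')$, for $y\in Z$, are $\kappa$ many pairwise disjoint nonempty open subsets of $X$. This contradicts Lemma~\ref{basic}(4).
\end{proof}

\section{Making enough branches vanish}\label{sec4}

This section is devoted to Theorem~\ref{tree}, which constructs an evanescent Souslin tree.
We begin with its consequences, Theorems \ref{thma} and \ref{thmb}.

\begin{cor}\label{maincor} There is a perfect GO-space that is not homeomorphic to a subspace of a perfect LOTS in each of the following cases:
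\begin{enumerate}
\item $\square_\lambda$ and $2^\lambda=\lambda^+$ hold for an uncountable cardinal $\lambda$. In this case the space may be taken of size $\lambda^+$;
\item There is no inner model with a measurable cardinal.
\end{enumerate}
\end{cor}
\begin{proof} (1) Let $\kappa:=\lambda^+$. By Lemma~\ref{getproxy} and Theorem~\ref{tree} below, there are a stationary $E\s E^\kappa_\omega$ and an $E$-evanescent broad $\kappa$-Souslin tree $T$.
By Theorems \ref{perfect} and \ref{noembed}, $X(T,E)$ is as required.

(2) It is a well-known consequence of the Dodd--Jensen covering lemma \cite{DJ82} and of Welch's theorem on square in the core model \cite{Wel79}
that, in this case, $\square_\lambda$ and $2^\lambda=\lambda^+$ hold for every singular strong limit cardinal $\lambda$. So Clause~(1) applies.
\end{proof}

We need one instance of the proxy principle of \cite{BR17,BR21}.
Its coherence relation is the one used in \cite[\S4]{RYY} to place a given set inside $V(T)$.

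\begin{defn}\label{proxy} For $E\s\kappa$, the principle $\p(\kappa,2,\sqE,1)$ asserts that $\diamondsuit(\kappa)$ holds and that there is a sequence $\langle C_\alpha\mid\alpha\in\acc(\kappa)\rangle$ such that:
\begin{enumerate}
\item each $C_\alpha$ is a club in $\alpha$;
\item if $\delta\in\acc(C_\alpha)$, then $C_\delta=C_\alpha\cap\delta$ and $\delta\notin E$;
\item for each cofinal $B\s\kappa$, the set of $\alpha$ with $\sup(\nacc(C_\alpha)\cap B)=\alpha$ is stationary.
\end{enumerate}
\end{defn}

\begin{fact}[{\cite[Corollary~3.9]{BR17}}]\label{brfact} Suppose that $\square_\lambda$ and $2^\lambda=\lambda^+$ hold for an uncountable cardinal $\lambda$.
Then the principle of Definition~\ref{proxy} holds for $\kappa=\lambda^+$ and $E=\emptyset$, with a sequence satisfying $\otp(C_\alpha)\le\lambda$ for all $\alpha$.
\end{fact}

The next lemma is Jensen's familiar trimming argument.

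\begin{lemma}\label{getproxy} Under the hypothesis of Fact~\ref{brfact}, $\p(\lambda^+,2,\sqE,1)$ holds for some stationary $E\s E^{\lambda^+}_\omega$.
\end{lemma}
\begin{proof} Take a sequence as in Fact~\ref{brfact}, and fix $\xi\le\lambda$ for which $E:=\{\alpha\in E^{\lambda^+}_\omega\mid\otp(C_\alpha)=\xi\}$ is stationary.
If $\otp(C_\alpha)\le\xi$, let $C'_\alpha:=C_\alpha$. Otherwise, let $C'_\alpha:=\{\gamma\in C_\alpha\mid\otp(C_\alpha\cap\gamma)>\xi\}$.
For $\delta\in\acc(C'_\alpha)$, we have $\otp(C_\delta)<\xi$ in the first case and $\otp(C_\delta)>\xi$ in the second.
Either way, $\delta\notin E$ and $C'_\delta=C'_\alpha\cap\delta$.
Clause~(3) is preserved since $C'_\alpha$ is a final segment of $C_\alpha$.
\end{proof}

\begin{thm}\label{tree} Suppose that $E\s E^\kappa_\omega$ is cofinal and that $\p(\kappa,2,\sqE,1)$ holds.
Then there is an $E$-evanescent broad $\kappa$-Souslin tree.
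\end{thm}
\begin{proof} Let $\langle C_\alpha\mid\alpha\in\acc(\kappa)\rangle$ be as in Definition~\ref{proxy}. We may assume that $0\in C_\alpha$ for all $\alpha$.
When $\alpha$ is understood and $\gamma\in C_\alpha$, we write $\gamma^*$ for the next element of $C_\alpha$.
By $\diamondsuit(\kappa)$, the set ${}^{<\kappa}\omega_1$ has size $\kappa$, and there is a sequence $\langle\Omega_\beta\mid\beta<\kappa\rangle$ of subsets of it
such that, for every broad $\kappa$-tree $T$ and every $A\s T$, we have $\Omega_\beta=A\cap(T\rest\beta)$ for stationarily many $\beta$.
Fix also a well-ordering of ${}^{<\kappa}\omega_1$.

The construction is a microscopic one, in the style of \cite{BR17}.
We define the levels by recursion, making sure that each node extends to all higher levels.
Once $T_\beta$ is known, for $s\in T\rest\beta$ we define $\ext(s,\beta)$ to be the least node of $T_\beta$ that extends both $s$ and some element of $\Omega_\beta$, if there is such a node,
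and to be the least node of $T_\beta$ extending $s$ otherwise.

Let $T_0:=\{\emptyset\}$ and $T_{\alpha+1}:=\{t{}^\smallfrown\langle i\rangle\mid t\in T_\alpha,\ i<\omega_1\}$.
Suppose now that $\alpha\in\acc(\kappa)$ and that $T\rest\alpha$ has been defined.
If $y$ is a node of $T\rest\alpha$ or an $\alpha$-branch, its set of \emph{deviations} is
$$\dev_\alpha(y):=\{\gamma\in C_\alpha\mid \gamma^*\le\dom(y)\text{ and }y\rest\gamma^*\neq\ext(y\rest\gamma,\gamma^*)\}.$$
We let every branch that deviates infinitely often vanish:
\begin{equation}\tag{$\star$}\label{star} T_\alpha:=\{y\mid y\text{ is an $\alpha$-branch and }\dev_\alpha(y)\text{ is finite}\}.\end{equation}

\begin{claim}\label{finite} $\dev_\alpha(y)$ is finite for every $y\in T\rest\alpha$.
\end{claim}
\begin{proof} Otherwise, let $\delta$ be the supremum of its first $\omega$ elements. Then $\delta\le\dom(y)$ and $\delta\in\acc(C_\alpha)$, so that $C_\delta=C_\alpha\cap\delta$.
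Hence $y\rest\delta$ is a node of $T_\delta$ for which $\dev_\delta(y\rest\delta)$ is infinite, contradicting \eqref{star} at level $\delta$.
\end{proof}

\begin{claim}\label{canonical} For all $\gamma\in C_\alpha$ and $s\in T_\gamma$, there is exactly one $y\in T_\alpha$ with $s\s y$ and $\dev_\alpha(y)\s\gamma$.
\end{claim}
\begin{proof} The restrictions of $y$ to the points of $C_\alpha\setminus\gamma$ are determined: we start from $s$, apply $\ext$ at successor steps, and take unions at limit steps.
At a limit step $\delta\in\acc(C_\alpha)\cup\{\alpha\}$, we have $C_\delta=C_\alpha\cap\delta$.
So the union is a $\delta$-branch whose set of deviations is $\dev_\alpha(s)$. By Claim~\ref{finite} and \eqref{star}, it belongs to $T_\delta$.
\end{proof}

By Claim~\ref{canonical}, each node of $T\rest\alpha$ has an extension in $T_\alpha$, and $|T_\alpha|\le|T\rest\alpha|<\kappa$.
This completes the recursion. As $\aleph_1<\kappa$, the outcome $T:=\bigcup_{\alpha<\kappa}T_\alpha$ is a broad $\kappa$-tree.

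\begin{claim} $T$ is Souslin.
\end{claim}
\begin{proof} Let $A$ be a maximal antichain. The set $B$ of all $\beta$ such that $A\cap(T\rest\beta)$ is a maximal antichain of $T\rest\beta$ and is equal to $\Omega_\beta$ is stationary.
Fix $\alpha\in\acc(\kappa)$ with $\sup(\nacc(C_\alpha)\cap B)=\alpha$.
Given $y\in T_\alpha$, pick $\gamma\in C_\alpha\setminus\dev_\alpha(y)$ such that $\beta:=\gamma^*$ is in $B$.
The node $y\rest\gamma$ is comparable with an element of $\Omega_\beta$, so some node of $T_\beta$ extends them both.
Hence $y\rest\beta=\ext(y\rest\gamma,\beta)$ extends an element of $A\cap(T\rest\beta)$.
As this is so for every $y\in T_\alpha$, we get that $A\s T\rest\alpha$.
\end{proof}

\begin{claim} For each $\alpha<\kappa$, there is a map $c_\alpha:T\rest(\alpha+1)\rightarrow\omega$ whose fibers are $E$-sparse.
\end{claim}
\begin{proof} We argue by induction on $\alpha$, using Remark~\ref{guards} freely. The case $\alpha=0$ is trivial.

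To pass from $\alpha$ to $\alpha+1$, it suffices to show that if $Y\s T_\alpha$ is $E$-sparse, then so is the set $Y'$ of immediate successors of its nodes.
Let $x\in T\rest E$. If $\dom(x)>\alpha$, then $\alpha+2$ guards $x$ from $Y'$, vacuously.
If $\dom(x)\le\alpha$, then any ordinal that guards $x$ from $Y$ guards it from $Y'$.

Suppose now that $\alpha\in\acc(\kappa)$. To each $y\in T\rest(\alpha+1)$ we attach the following finite set of natural numbers:
$$F(y):=\{c_{\gamma^*}(y\rest\gamma^*)\mid\gamma\in\dev_\alpha(y)\}\cup\{c_{\gamma^*}(y)\mid\gamma\in C_\alpha,\ \gamma\le\dom(y)<\gamma^*\}.$$
We also attach to it a natural number $n(y)$. If $\alpha\notin E$, let $n(y):=0$.
If $\alpha\in E$, fix an increasing sequence $\langle\alpha_n\mid n<\omega\rangle$ cofinal in $C_\alpha$,
and let $n(y)$ be the least $n$ such that either $\dom(y)<\alpha_n$, or $\dom(y)=\alpha$ and $\dev_\alpha(y)\s\alpha_n$.

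There are countably many possible pairs $(F(y),n(y))$. So it is enough to fix $F$ and $n$ and to show that
$$Y:=\{y\in T\rest(\alpha+1)\mid F(y)=F,\ n(y)=n\}$$
is $E$-sparse. Let $\delta\in E$ and $x\in T_\delta$.

$\br$ If $\delta>\alpha$, then $\alpha+1$ guards $x$ from $Y$, vacuously.

$\br$ If $\delta=\alpha$, then any $y\in Y$ extending $x\rest\alpha_n$ lies in $T_\alpha$ and satisfies $\dev_\alpha(y)\s\alpha_n$.
By Claim~\ref{canonical}, there is at most one such $y$. So all large enough $\gamma<\delta$ guard $x$ from $Y$.

$\br$ If $\delta<\alpha$, then $\delta\notin\acc(C_\alpha)$, because $\delta\in E$.
So $\epsilon:=\max(C_\alpha\cap\delta)$ exists, and $\beta:=\epsilon^*$ satisfies $\delta\le\beta<\alpha$. The set
$$Z:=\{\ext(x\rest\epsilon,\beta)\}\cup c_\beta^{-1}[F]$$
is $E$-sparse, so we may pick $\gamma\in[\epsilon,\delta)$ that guards $x$ from $Z$.
Suppose that $y\in Y$ extends $x\rest\gamma$, and put $z:=y\rest\beta$.
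If $\dom(y)<\beta$ or $\epsilon\in\dev_\alpha(y)$, then $c_\beta(z)\in F(y)=F$. Otherwise, $z=\ext(x\rest\epsilon,\beta)$.
In all cases, $z$ is an element of $Z$ that extends $x\rest\gamma$, and so $x\s z\s y$. Thus $\gamma$ guards $x$ from $Y$.
\end{proof}

The last claim shows that $T$ is $E$-evanescent.
\end{proof}

\begin{remark} The tree just constructed satisfies $V(T)=E^\kappa_\omega$.
If $\cf(\alpha)=\omega$, then any node below level $\alpha$ extends, in $\omega$ steps, to an $\alpha$-branch that deviates cofinally often.
If $\cf(\alpha)>\omega$, then Claim~\ref{finite} implies that every $\alpha$-branch has only finitely many deviations.
\end{remark}

\begin{question} Is it consistent that some perfect GO-space of size $\aleph_1$ embeds into no perfect LOTS?
\end{question}

\section{Extending a tame space}\label{sec5}

In this section we prove Theorem~\ref{thmd}. It will be convenient to name its hypothesis.

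\begin{defn} A space is \emph{tame} iff every nonempty open set has a nonempty open subset that either is ccc or has a $\sigma$-disjoint $\pi$-base.
\end{defn}

\begin{fact}[Faber, {\cite[\S2.4]{Fab74}}]\label{faber} A GO-space is perfect iff each of its relatively discrete subsets is $\sigma$-closed-discrete.
\end{fact}

The usual ways to turn a GO-space into a LOTS insert either a single point or a sequence of isolated points next to each point at which the topology is finer than the open-interval topology.
Following Shi \cite{Shi97,Shi99}, we insert sequences over a $\sigma$-closed-discrete set and single points elsewhere.

\begin{thm}\label{extend} Every tame perfect GO-space has a perfect linearly ordered extension.
\end{thm}
\begin{proof} Let $X$ be such a space. The two properties in the definition of tameness pass to open subsets.
So there is a disjoint family of convex open sets, with dense union, each of which has one of these properties.
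Let $\mathcal P$ consist of the ccc members of this family, together with a $\sigma$-disjoint $\pi$-base of convex sets for each of the other members.
Then $\mathcal P$ is a union of disjoint families $\mathcal P_n$ of nonempty convex open sets, for $n<\omega$, and:
\begin{equation}\tag{$\dagger$}\label{dagger}
\parbox{0.8\textwidth}{every nonempty open set either includes a member of $\mathcal P$ or meets a ccc member of $\mathcal P$.}
\end{equation}

Let $R^-$ be the set of $x\in X$ such that $[x,\rightarrow)$ is open and $(\leftarrow,x)$ is nonempty and has no maximum. Define $R^+$ symmetrically.
Call $x$ a \emph{left limit} of a set $H$ iff $(\leftarrow,x)$ is nonempty, has no maximum, and has $H\cap(\leftarrow,x)$ as a cofinal subset.
Right limits are defined symmetrically.

\begin{claim}\label{limits} If $H\s X$ is closed discrete, then its left limits form a relatively discrete subset of $R^-$, and its right limits form a relatively discrete subset of $R^+$.
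\end{claim}
\begin{proof} Let $x$ be a left limit of $H$, and let $O$ be a convex open neighborhood of $x$ with $O\cap H\s\{x\}$.
Then $O$ has no point below $x$, so that $x\in R^-$.
Nor does $O$ contain a left limit $x'>x$ of $H$, since $H$ would then meet $(x,x')$.
\end{proof}

The isolated points of $X$ form a relatively discrete set, and so does any choice of one point from each member of $\mathcal P_n$.
By Fact~\ref{faber} and Claim~\ref{limits}, closing off in $\omega$ steps, we obtain a countable family $\mathcal H$ of closed discrete subsets of $X$ whose union $F$ satisfies the following:
\begin{enumerate}
\item[(a)] $F$ contains all isolated points of $X$;
\item[(b)] $F$ meets every member of $\mathcal P$;
\item[(c)] $F$ contains all left and right limits of each $H\in\mathcal H$.
\end{enumerate}

Let $L$ be the following subset of $X\times\mathbb Z$, with the lexicographic order and its open-interval topology:
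\begin{align*}
L:={}&(X\times\{0\})\cup(R^-\times\{-1\})\cup(R^+\times\{1\})\\
&\cup\{(x,-k)\mid x\in R^-\cap F,\ k\ge1\}\cup\{(x,k)\mid x\in R^+\cap F,\ k\ge1\}.
\end{align*}
Identify $x$ with $(x,0)$, and let $\pi:L\rightarrow X$ be the projection.
The traces on $X$ of the open rays of $L$ are the open rays of $X$, the sets $[x,\rightarrow)$ for $x\in R^-$, and the sets $(\leftarrow,x]$ for $x\in R^+$.
These generate the topology of $X$. So $L$ is a linearly ordered extension of $X$.

Note that if $d\in L$ is not the minimum of $L$ and has no immediate predecessor,
then $d$ is the least element of its $\pi$-fiber, and the ray $(\leftarrow,\pi(d))$ of $X$ is nonempty and has no maximum.
Indeed, a maximum $x'$ of this ray would not be in $R^+$, so it would be an immediate predecessor of $d$.
The symmetric statement holds as well.

\begin{claim}\label{lift} For each $H\in\mathcal H$, $\pi^{-1}[H]$ is closed discrete in $L$.
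\end{claim}
\begin{proof} By symmetry, it suffices to show that for each non-minimal $d\in L$ there is $e<d$ such that $(e,d)$ misses $\pi^{-1}[H]$.
We may assume that $d$ has no immediate predecessor. Put $x:=\pi(d)$.
As the fiber of $x$ has a least element, $x\notin R^-\cap F$. So, by (c) and Claim~\ref{limits}, $x$ is not a left limit of $H$.
Pick $y<x$ in $X$ with $[y,x)\cap H=\emptyset$, and let $e:=(y,0)$.
\end{proof}

Thus $\pi^{-1}[F]$ is $\sigma$-closed-discrete in $L$. It contains all isolated points of $L$:
if $x\notin F$, then $(x,0)$ is not isolated by (a), and $(x,-1)$ and $(x,1)$, when present, are limits from the left and from the right, respectively.
So, by Fact~\ref{faber} and symmetry, the next claim finishes the proof.

\begin{claim} Suppose that $D\s L$ is relatively discrete, and that no point of $D$ is the maximum of $L$ or has an immediate successor.
Then $D$ is $\sigma$-closed-discrete.
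\end{claim}
\begin{proof} Let $d\in D$. It is the largest element of its fiber, and the ray $(\pi(d),\rightarrow)$ of $X$ is nonempty and has no minimum.
So there is $y_d>\pi(d)$ in $X$ such that the interval $(d,y_d]$ of $L$ misses $D$, and the interval $W_d:=(\pi(d),y_d)$ of $X$ is nonempty.
For $d<d'$ in $D$, the set $W_d$ lies between $d$ and $d'$. In particular, the sets $W_d$ are pairwise disjoint.

By \eqref{dagger}, pick $P_d\in\mathcal P$ that either is included in $W_d$, or is ccc and meets $W_d$. The map $d\mapsto P_d$ is countable-to-one.
By (b), then, $D$ is a countable union of sets $D'$ with the following property:
there are $n<\omega$ and $H\in\mathcal H$ such that the sets $P_d$, for $d\in D'$, are distinct members of $\mathcal P_n$ that meet $H$.
Fix such $D'$, $n$ and $H$.

Given $d_0<d_1<d_2<d_3$ in $D'$, pick $w_i\in W_{d_i}\cap P_{d_i}$ for $i<3$. Then $d_0<w_0<w_1<w_2<d_3$.
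The convex set $P_{d_1}$ contains $w_1$ but neither $w_0$ nor $w_2$. Hence $H$ has a point strictly between $d_0$ and $d_3$.
By Claim~\ref{lift}, each point of $L$ has a convex neighborhood with at most one point of $H$, and such a neighborhood has at most six points of $D'$.
So $D'$ is closed discrete in $L$.
\end{proof}
Therefore, $L$ is perfect.
\end{proof}

\section{Collapsing a supercompact cardinal}\label{sec6}

Our remaining task is to show that, after the L\'evy collapse of a supercompact cardinal, all perfect GO-spaces are tame.
The plan is the usual one for reflection in this model, as in \cite{Tod83,FMS88}.
We add an obstruction by a $\sigma$-closed forcing, check that it survives further $\sigma$-closed forcing, and apply a generic elementary embedding.
The obstruction is a disjoint family that is not $\sigma$-bounded.

\begin{lemma}\label{generic} Suppose that $X$ is a GO-space that is not tame, and that $U$ is a neighborhood system for $X$.
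Then there are a poset $\mathbb Q$ and a $\mathbb Q$-name $\dot{\mathcal A}$ for a disjoint family of infinite open sets from the ground model such that:
\begin{enumerate}
\item $\mathbb Q$ and its separative quotient are $\sigma$-closed;
\item for every $\sigma$-closed poset $\mathbb R$, the product $\mathbb Q\times\mathbb R$ forces that $\dot{\mathcal A}$ is not $\sigma$-bounded with respect to $U$.
\end{enumerate}
\end{lemma}
\begin{proof} Fix a nonempty open set none of whose nonempty open subsets is ccc or has a $\sigma$-disjoint $\pi$-base,
and let $\mathcal B$ be the collection of its nonempty convex open subsets.
Call an uncountable disjoint subfamily of $\mathcal B$ a \emph{reservoir}. Each $B\in\mathcal B$ includes the union of a reservoir, and in particular is infinite.
By a \emph{partition} of $B\in\mathcal B$ we mean a maximal disjoint family of members of $\mathcal B$ that are included in $B$.

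\begin{claim}\label{distributive} Given countably many partitions $\mathcal E_n$ of a set $B\in\mathcal B$, there is $A\in\mathcal B$ with $A\s B$ that is included in a member of each of them.
\end{claim}
\begin{proof} As $\bigcup_n\mathcal E_n$ is not a $\pi$-base for $B$, there is $B'\s B$ in $\mathcal B$ that includes none of its members.
By convexity, for each $n$, at most two members of $\mathcal E_n$ meet $B'$.
Take a reservoir $\mathcal W$ of subsets of $B'$. Each member of $\mathcal W$ meets a member of $\mathcal E_n$.
By convexity again, each member of $\mathcal E_n$ includes all but at most two of the members of $\mathcal W$ that it meets.
So all but at most four members of $\mathcal W$ are included in a member of $\mathcal E_n$.
As $\mathcal W$ is uncountable, one of its members works for all $n$.
\end{proof}

Fix a reservoir $\mathcal W^*$. A condition in $\mathbb Q$ is a pair $(a,u)$ such that:
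\begin{itemize}
\item $a$ is a countable disjoint subfamily of $\mathcal B$;
\item $u$ is a countable set of reservoirs, with $\mathcal W^*\in u$;
\item for all $A\in a$ and $\mathcal W\in u$, $A$ meets only countably many members of $\mathcal W$.
\end{itemize}
The order is coordinatewise reverse inclusion.
If any finitely many of countably many conditions have a common extension, then the coordinatewise union of all of them is a condition. This gives Clause~(1).
Let $\dot{\mathcal A}$ name the union of the first coordinates of the conditions in the generic filter.

Let $\mathbb R$ be $\sigma$-closed, and suppose that some $c^*\in\mathbb Q\times\mathbb R$ forces that $\langle\dot f_n\mid n<\omega\rangle$ witnesses the $\sigma$-boundedness of $\dot{\mathcal A}$.
Say that $B\in\mathcal B$ is \emph{free} for a condition $c=((a,u),r)$ iff $B\cap\bigcup a=\emptyset$.
Each reservoir in $u$ has a member that is free for $c$. In particular, we may fix $B^*$ that is free for $c^*$.

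\begin{claim}\label{step} Suppose that $B$ is free for $c\le c^*$, and that $n<\omega$.
Then there are $c'\le c$, a set $B'\s B$ that is free for $c'$, and a point $x$, such that $c'$ forces $B'\s U(x,\dot f_n(x))$.
\end{claim}
\begin{proof} Write $c=((a,u),r)$ and pick $x\in B$. For each $k<\omega$, choose a reservoir $\mathcal W_k$ of subsets of $B\cap U(x,k)$.
As $B$ is free for $c$, $((a,u\cup\{\mathcal W_k\mid k<\omega\}),r)$ is a condition.
Extend it to a condition $c'$ that decides the value of $\dot f_n(x)$, say as $k$, and let $B'\in\mathcal W_k$ be free for $c'$.
\end{proof}

By recursion on $n$, we define a partition $\mathcal E_n$ of $B^*$, and for each $B\in\mathcal E_n$ a condition $c^n_B\le c^*$ for which $B$ is free.
Let $\mathcal E_0:=\{B^*\}$ and $c^0_{B^*}:=c^*$.
Given $B\in\mathcal E_n$, consider the sets $B'$ that satisfy the conclusion of Claim~\ref{step} for $B$, $c^n_B$ and $n$.
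The claim applies equally to each subset of $B$ that is in $\mathcal B$, so a maximal disjoint family of such sets $B'$ is a partition of $B$.
Let $\mathcal E_{n+1}$ be the union of one such partition for each $B\in\mathcal E_n$, and let $c^{n+1}_{B'}\le c^n_B$ be a condition that accompanies $B'$.

By Claim~\ref{distributive}, there are $A\in\mathcal B$ and sets $B_n\in\mathcal E_n$ with $A\s B_n$ for all $n$.
Necessarily $B_{n+1}\s B_n$, so that $\langle c^n_{B_n}\mid n<\omega\rangle$ is decreasing.
Let $(a,u)$ be the union of the $\mathbb Q$-coordinates of these conditions, and let $r$ be a lower bound for their $\mathbb R$-coordinates.
Since $A$ is free for each of them, $A\cap\bigcup a=\emptyset$.

For each $\mathcal W\in u$, extend $\{W\cap A\mid W\in\mathcal W\}\setminus\{\emptyset\}$ to a partition of $A$.
By Claim~\ref{distributive} once more, there is $A'\s A$ in $\mathcal B$ that meets at most one member of each $\mathcal W\in u$.
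So $((a\cup\{A'\},u),r)$ is a condition below $c^*$. It forces that $A'\in\dot{\mathcal A}$,
and that for every $n$ there is an $x$ with $A'\s B_{n+1}\s U(x,\dot f_n(x))$. This contradicts the choice of $c^*$.
\end{proof}

\begin{fact}[see {\cite[\S14]{Cum10}}]\label{absorb} If $\lambda=\lambda^{\aleph_0}$ and $\mathbb Q$ is a separative $\sigma$-closed poset of size at most $\lambda$,
then $\mathbb Q\times\col(\omega_1,\lambda)$ is forcing equivalent to $\col(\omega_1,\lambda)$.
\end{fact}

Theorem~\ref{thmc} is part of the following statement.

\begin{thm}\label{levy} Suppose that $\kappa$ is supercompact and that $G$ is $\col(\omega_1,{<}\kappa)$-generic over $V$.
In $V[G]$, every perfect GO-space is tame, and hence has a perfect linearly ordered extension.
\end{thm}
\begin{proof} Work in $V[G]$. By Theorem~\ref{extend}, it suffices to derive a contradiction from the existence of a perfect GO-space $X$ that is not tame.
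Fix a neighborhood system $U$ for $X$, and let $\mathbb Q$ and $\dot{\mathcal A}$ be given by Lemma~\ref{generic}.
Pick a regular $\lambda=\lambda^{\aleph_0}>\kappa$ such that $X$, its order, its topology $\tau$, $U$, $\mathbb Q$ and $\dot{\mathcal A}$ all belong to $H_\lambda$.

In $V$, let $j:V\rightarrow M$ be an elementary embedding with critical point $\kappa$ such that $j(\kappa)>\lambda$ and ${}^\lambda M\s M$.
Then $M[G]$ is closed under $\lambda$-sequences in $V[G]$, so it contains all of the objects above.
We have $j(\col(\omega_1,{<}\kappa))\cong\col(\omega_1,{<}\kappa)\times\mathbb R$, where $\mathbb R:=\col(\omega_1,[\kappa,j(\kappa)))$ is $\sigma$-closed in $V[G]$.
Since $\col(\omega_1,\lambda)$ is a factor of $\mathbb R$, Fact~\ref{absorb} shows that, in $M[G]$, $\mathbb R$ is forcing equivalent to $\mathbb Q\times\mathbb R$.

Let $H_0\times H_1$ be $\mathbb Q\times\mathbb R$-generic over $V[G]$. Then $N:=M[G][H_0\times H_1]$ has the form $M[G][H]$ for some $H$ that is $\mathbb R$-generic over $M[G]$.
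As $j[G]=G$, in $V[G][H_0\times H_1]$ we may lift $j$ to an elementary embedding $j:V[G]\rightarrow N$.
The map $j\rest\tau$ belongs to $N$: for a surjection $e:\lambda\rightarrow\tau$ in $V[G]$, it is computed from $e$, $j(e)$ and $j\rest\lambda$, all of which are in $N$.

Let $\mathcal A\in N$ be the interpretation of $\dot{\mathcal A}$ by $H_0$.
In $N$, $\{j(A)\mid A\in\mathcal A\}$ is a disjoint family of infinite open subsets of the perfect space $j(X)$.
By Lemma~\ref{bounded}, applied in $N$, there are functions $g_n:j(X)\rightarrow\omega$ witnessing that it is $\sigma$-bounded with respect to $j(U)$.
Define $f_n:X\rightarrow\omega$ by $f_n(x):=g_n(j(x))$. For $A\in\mathcal A$, $x\in X$ and $k<\omega$, elementarity gives
$$A\s U(x,k)\iff j(A)\s j(U)(j(x),k).$$
So, in $V[G][H_0\times H_1]$, the functions $f_n$ witness that $\mathcal A$ is $\sigma$-bounded with respect to $U$. This contradicts Lemma~\ref{generic}(2).
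\end{proof}

\begin{cor} If the existence of a supercompact cardinal is consistent with $\zfc$, then each of the following statements is independent of $\zfc+\gch+\diamondsuit$:
\begin{enumerate}
\item every perfect GO-space is homeomorphic to a subspace of a perfect LOTS;
\item every perfect GO-space has a perfect linearly ordered extension.
\end{enumerate}
\end{cor}
\begin{proof} By Corollary~\ref{maincor}(1), both fail in $\mathsf L$.
By \cite{Men76}, a supercompact cardinal $\kappa$ is consistent with $\gch$.
Forcing with $\col(\omega_1,{<}\kappa)$ over such a model preserves $\gch$ and adds $\diamondsuit$, and by Theorem~\ref{levy} it makes both statements true.
\end{proof}

Theorems \ref{thmb} and \ref{thmc} place the consistency strength of an affirmative answer between a measurable cardinal and a supercompact one. We do not know its exact value.

\end{document}
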